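\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the classification of quasi-stationary distributions for downward skip-free Markov chains}
\end{center}
\begin{center}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Yamato determined all quasi-stationary distributions of a downward skip-free Markov chain absorbed at zero, in terms of a scale function and the type of the boundary at infinity. We give a short, self-contained proof of this theorem in its full generality. A last-exit decomposition yields one linear equation for the candidate distributions, and their total masses are found from it by elementary inequalities. No two-sided exit formula, complex analysis, spectral theory or compactness argument is used.
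\end{abstract}

\section{Introduction}

Let $Q$ be a stable and conservative $Q$-matrix on $\bN:=\{0,1,2,\dots\}$, and let $X$ be the associated minimal continuous-time Markov chain. Put $Q(x):=-Q(x,x)$ and $\tau_y:=\inf\{t\ge0\mid X_t=y\}$. We suppose that $X$ is \textit{downward skip-free}, is trapped at $0$, and is irreducible away from $0$:
\[
Q(x,y)=0\quad(y\le x-2),\qquad Q(0)=0,\qquad \bP_x[\tau_y<\infty]>0\quad(x\ge1,\ y\ge0).
\]
Neither the rates nor the upward jumps need be bounded. A \textit{quasi-stationary distribution} is a probability distribution $\nu$ on $\{1,2,\dots\}$ such that $\bP_\nu[X_t\in\cdot\mid\tau_0>t]=\nu$ for all $t\ge0$.

Van Doorn \cite{vD} proved that a birth-and-death process with certain absorption has no quasi-stationary distribution, exactly one, or a one-parameter family of them. After partial results of Kijima \cite{Ki}, Yamato \cite{Y} extended this trichotomy to all downward skip-free chains. His proof builds a fluctuation theory for the scale functions of Noba \cite{N} and then uses complex analysis, in part following Bertoin \cite{B}. Noba and Yamato \cite{NY} carried the scale function method over to standard processes without negative jumps, and Fang and Mao \cite{FM} applied the theorem to chains with killing.

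Two other recent approaches are related. For general countable chains, Ben-Ari and Jiang \cite{BJ} describe the quasi-stationary distributions of absorption rate $\lambda$ by a Martin entrance boundary when $\bE_x[\e^{\lambda\tau_0}]$ is finite, and by a renewal formula when it is infinite. For chains with finitely many jump sizes, Wiuf, Xu and Hansen \cite{WXH} obtain recursive formulas and an extremal quasi-stationary distribution, the latter by Perron--Frobenius theory.

Our proof of Yamato's theorem rests on the Green function $G$ of the absorbed chain. By the skip-free property, $G(x,y)$ takes its maximal value $w(y)$ at every $x\ge y$. We show that the candidate of rate $\lambda$ is the only subprobability measure $\nu$ satisfying
\begin{equation}\label{key}
\nu=\lambda\,\nu G+\lambda(1-|\nu|)\,w,
\end{equation}
where $|\nu|$ is the total mass. It is quasi-stationary exactly when the last term vanishes. This is forced if $w$ is not summable. It is also forced at the critical rate, since the bound $\nu G\le|\nu|w$ turns any missing mass into a strictly faster rate of decay.

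\subsection{Main result}

For $q\ge0$, the \textit{$q$-scale function} of \cite{Y}, based at $0$, is given by $W^{(q)}(0,0):=0$ and
\begin{equation}\label{scale}
\frac{1}{W^{(q)}(0,y)}:=\sum_{z\ne y}Q(y,z)\,\bE_z[\e^{-q\tau_0},\ \tau_0<\tau_y]\qquad(y\ge1).
\end{equation}
The sum, which includes $z=0$, is the quantity $n_y[\e^{-q\tau_0},\tau_0<\infty]$ of \cite{Y} with the definition of the excursion measure $n_y$ written out. Put $w(y):=W^{(0)}(0,y)$. The boundary $\infty$ is called \textit{entrance} if $\sum_y w(y)<\infty$, and \textit{non-entrance} otherwise. The \textit{decay parameter} is
\[
\lambda_0:=\sup\{\lambda\ge0\mid \bE_x[\e^{\lambda\tau_0}]<\infty\text{ for some }x\ge1\}.
\]
Since $\tau_0$ includes a holding time at $1$, we have $\lambda_0\le Q(1)<\infty$.

\begin{Thm}[{Yamato \cite[Theorem 1.2]{Y}}]\label{main}
Suppose that $\bP_x[\tau_0<\infty]=1$ for all $x$. Then each $W^{(q)}(0,y)$ is a polynomial in $q$, so that we may define
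\[
\nu_\lambda(y):=\lambda W^{(-\lambda)}(0,y)\qquad(\lambda>0).
\]
The set $\cQ$ of quasi-stationary distributions is as follows.
\begin{enumerate}
\item In the entrance case, $\lambda_0>0$ and $\cQ=\{\nu_{\lambda_0}\}$.
\item In the non-entrance case, $\cQ=\{\nu_\lambda\mid 0<\lambda\le\lambda_0\}$.
\end{enumerate}
In particular, $\cQ$ is non-empty exactly when $\lambda_0>0$.
\end{Thm}

\begin{Rem}
The proof in \cite{Y} first derives two-sided exit and potential formulas and a matrix equation for $W^{(q)}(x,y)$. It treats the non-entrance case by applying Montel's theorem and the identity theorem to limits of ratios of scale functions. It treats the entrance case through a factorial bound on the powers of $W^{(0)}$, a second family of entire functions $Z^{(q)}$, and the location of a pole. Here Section \ref{sec:green} replaces the first part, and three short estimates in Section \ref{sec:proof} replace the rest. The further theorems of \cite{Y}, such as those on the full matrix $W^{(q)}$ and on the Yaglom limit, are neither used nor reproved.
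\end{Rem}

\begin{Rem}
Several ingredients are known, although we prove all that we use. Factorizations of the Green function of a skip-free chain appear in \cite{CP,LPW,Y}, and the ratio $G_\lambda/m_\lambda$ below is close to the normalized kernel of \cite{BJ}. The recursion \eqref{rec}, its use for uniqueness at a given rate, and the reduction to total mass one correspond to \cite[Corollary 3.1, Lemmas 4.1 and 4.5]{Y}. The description of quasi-stationary distributions by $\nu=\lambda\nu G$ underlies the work of Ferrari, Kesten, Mart\'inez and Picco \cite{FKMP}. The estimate in the entrance case is a variant of Khas'minskii's argument from Kac's moment formula (see \cite{FP}); for the link between bounded exponential moments and uniqueness, see \cite{C+,MSV}. The simplification comes from deriving \eqref{key} directly and reading the total mass from it, in particular through \eqref{mass}.
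\end{Rem}

\subsection*{Outline of the paper}

Section \ref{sec:green} establishes the polynomial property and equation \eqref{key}. Section \ref{sec:proof} deduces the classification. Both sections assume certain absorption.

\section{Scale function and Green function}\label{sec:green}

From now on, vectors and matrices are indexed by $\{1,2,\dots\}$. Measures, including $w$, are rows, and functions, including the constant $\one$, are columns. For real $\lambda$ put
\[
P_t(x,y):=\bP_x[X_t=y],\qquad G_\lambda:=\int_0^\infty\e^{\lambda t}P_t\,dt,\qquad m_\lambda(x):=\bE_x[\e^{\lambda\tau_0}],
\]
and write $G:=G_0$. Certain absorption excludes explosion, so $P_t\one(x)=\bP_x[\tau_0>t]$.

Let $\Lambda:=(-\infty,\lambda_0)\cup\{0\}$. For $\lambda\in\Lambda$ the function $m_\lambda$ is finite everywhere. This is clear if $\lambda\le0$, and otherwise follows from $m_\lambda(x)\ge\bP_x[\tau_y<\infty]\,m_\lambda(y)$. For $\lambda\in\Lambda$, let $u_\lambda(y)$ be the reciprocal of the sum in \eqref{scale} at $q=-\lambda$. Thus $u_0=w$.

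\begin{Lem}\label{lem:last}
For $\lambda\in\Lambda$ and $x,y\ge1$, we have $0<u_\lambda(y)<\infty$ and
\[
G_\lambda(x,y)=\bE_x[\e^{\lambda\tau_0},\ \tau_y<\infty]\,u_\lambda(y).
\]
In particular,
\begin{align}
G_\lambda(x,y)&=m_\lambda(x)u_\lambda(y)\quad\text{if }x\ge y,\label{factor}\\
G(x,y)&\le w(y),\quad\text{with equality if }x\ge y.\label{bound}
\end{align}
\end{Lem}

\begin{proof}
Let $a\in[0,\infty]$ be the sum in \eqref{scale} at $q=-\lambda$, and let $[S_k,T_k)$ be the $k$-th sojourn of $X$ at $y$. A path that visits $y$ has exactly one last sojourn there. The strong Markov property therefore gives
\begin{align*}
\bE_x[\e^{\lambda\tau_0},\ \tau_y<\infty]
&=\frac{a}{Q(y)}\sum_{k\ge1}\bE_x[\e^{\lambda T_k},\ S_k<\infty]\\
&=a\sum_{k\ge1}\bE_x\Big[\int_{S_k}^{T_k}\e^{\lambda t}dt,\ S_k<\infty\Big]=a\,G_\lambda(x,y).
\end{align*}
The middle equality holds because an exponential holding time $J$ of rate $Q(y)$ satisfies $\bE[\e^{\lambda J}]=Q(y)\,\bE[\int_0^J\e^{\lambda t}dt]$. The left-hand side is positive and finite, hence so is $a$. Finally, if $x\ge y$, the chain must visit $y$ on its way to $0$, so $\bP_x[\tau_y<\infty]=1$.
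\end{proof}

\begin{Prop}\label{prop:key}
Each $W^{(q)}(0,y)$ is a polynomial in $q$. For $0<\lambda\le\lambda_0$, the vector $\nu_\lambda$ is a non-zero subprobability measure, and it is the unique subprobability measure satisfying \eqref{key}.
\end{Prop}

\begin{proof}
Let $\lambda\in\Lambda\setminus\{0\}$. From $\e^{\lambda t}=1+\lambda\int_0^t\e^{\lambda s}ds$ and Tonelli's theorem we get
\begin{equation}\label{res}
G_\lambda=G+\lambda G_\lambda G,\qquad m_\lambda=\one+\lambda G_\lambda\one.
\end{equation}
Both products have finite entries, since $G_\lambda$, $G$ and $m_\lambda$ do. Evaluate the first identity at $(y,y)$ and subtract $w(y)$ times the second at $y$. By \eqref{bound}, this leaves
\[
G_\lambda(y,y)-m_\lambda(y)w(y)=-\lambda\sum_{x<y}G_\lambda(y,x)\big(w(y)-G(x,y)\big).
\]
Dividing by $m_\lambda(y)$ and using \eqref{factor}, we see that $u=u_\lambda$ solves
\begin{equation}\label{rec}
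u(y)=w(y)-\lambda\sum_{x<y}u(x)\big(w(y)-G(x,y)\big)\qquad(y\ge1).
\end{equation}
This is also true for $\lambda=0$.

By induction on $y$, the recursion \eqref{rec} has exactly one solution for each real $\lambda$, and its entries are polynomials in $\lambda$. For $\lambda\le0$ the solution is $u_\lambda=W^{(-\lambda)}(0,\cdot)$. This proves the polynomial property, and shows that $W^{(-\lambda)}(0,\cdot)$ is the solution for every $\lambda$.

For a subprobability measure $\nu$ and $\lambda>0$, equation \eqref{key} says, in view of \eqref{bound}, that $\nu/\lambda$ solves \eqref{rec}. It is therefore equivalent to $\nu=\nu_\lambda$. As $\nu_\lambda(1)=\lambda w(1)>0$, it only remains to check that $\nu_\lambda$ is a subprobability measure. If $0<\lambda<\lambda_0$, then $\nu_\lambda=\lambda u_\lambda\ge0$, and \eqref{factor} and \eqref{res} give
\[
\sum_{y\le x}\nu_\lambda(y)=\frac{\lambda}{m_\lambda(x)}\sum_{y\le x}G_\lambda(x,y)\le\frac{m_\lambda(x)-1}{m_\lambda(x)}\le1\qquad(x\ge1).
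\]
Non-negativity and the bound $1$ on these finite sums extend to $\lambda=\lambda_0$ by continuity.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The semigroup property gives $G^n=\int_0^\infty\frac{t^{n-1}}{(n-1)!}P_t\,dt$ for $n\ge1$. Hence $G^n\one(x)=\bE_x[\tau_0^n]/n!$, which is Kac's moment formula, and
\begin{equation}\label{kac}
m_\lambda=\sum_{n\ge0}\lambda^nG^n\one\qquad(\lambda>0),
\end{equation}
with values in $[0,\infty]$. We need two standard facts.

\begin{Lem}\label{lem:standard}
Let $\nu$ be a probability distribution on $\{1,2,\dots\}$.
\begin{enumerate}
\item If $\theta>0$ and $\theta\,\nu G\le\nu$, then $\theta\le\lambda_0$.
\item We have $\nu\in\cQ$ if and only if $\nu=\lambda\,\nu G$ for some $\lambda>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) For every $0<\lambda<\theta$, \eqref{kac} gives $\nu m_\lambda\le\sum_n(\lambda/\theta)^n<\infty$, so $\lambda\le\lambda_0$.

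(ii) If $\nu\in\cQ$, then $\nu P_t=c(t)\nu$, where $c(t):=\bP_\nu[\tau_0>t]$ is positive, decreases to $0$ and satisfies $c(s+t)=c(s)c(t)$. So $c(t)=\e^{-\lambda t}$ for some $\lambda>0$, and integration gives $\nu G=\nu/\lambda$. Conversely, multiplying $\nu=\lambda\nu G$ by $P_t$ shows that $f(t):=\nu P_t(y)$ satisfies $f(t)=\lambda\int_t^\infty f(s)\,ds$. Hence $f(t)=\e^{-\lambda t}\nu(y)$, and $\nu\in\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a probability distribution, \eqref{key} reduces to $\nu=\lambda\nu G$. Lemma \ref{lem:standard} and Proposition \ref{prop:key} thus give
\[
\cQ=\{\nu_\lambda\mid 0<\lambda\le\lambda_0,\ |\nu_\lambda|=1\}.
\]
So we must decide for which $\lambda\in(0,\lambda_0]$ the mass $s:=|\nu_\lambda|\in(0,1]$ equals $1$.

\medskip
\noindent\textit{The critical rate.}
By \eqref{bound} we have $w\ge\nu_\lambda G/s$. Inserting this in \eqref{key} gives
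\begin{equation}\label{mass}
\nu_\lambda\ \ge\ \lambda\,\nu_\lambda G+\lambda\,\frac{1-s}{s}\,\nu_\lambda G\ =\ \frac{\lambda}{s}\,\nu_\lambda G.
\end{equation}
Lemma \ref{lem:standard} (i), applied to $\nu_\lambda/s$, yields $s\ge\lambda/\lambda_0$. Hence $|\nu_{\lambda_0}|=1$ whenever $\lambda_0>0$.

\medskip
\noindent\textit{The non-entrance case.}
By \eqref{key} we have $\lambda(1-s)w\le\nu_\lambda$. Since $\nu_\lambda$ is summable and $w$ is not, $s=1$ for every $\lambda\in(0,\lambda_0]$. This proves (ii).

\medskip
\noindent\textit{The entrance case.}
Now $|w|<\infty$, and \eqref{bound} gives $G^n\one\le|w|^n\one$. By \eqref{kac}, $\lambda_0\ge1/|w|>0$, and so $\nu_{\lambda_0}\in\cQ$.

Let $0<\lambda<\lambda_0$, and choose $N$ with $\lambda\sum_{y>N}w(y)\le1/2$. Each function $f_n:=\sum_{k=0}^{n-1}\lambda^kG^k\one$ is bounded, and satisfies $f_n\le m_\lambda$ and $f_n\le\one+\lambda Gf_n$. By \eqref{bound},
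\[
\|f_n\|_\infty\le1+\lambda\sum_{y\le N}w(y)m_\lambda(y)+\frac12\|f_n\|_\infty,
\]
so $\sup_n\|f_n\|_\infty<\infty$. If $s=1$, then $\nu_\lambda=\lambda\nu_\lambda G$, and $n=\nu_\lambda f_n\le\|f_n\|_\infty$ for every $n$, a contradiction. Hence $s<1$, which proves (i).
\end{proof}

\end{document}
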